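\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Total Landau--Zener tunneling]{Total Landau--Zener tunneling for the Gross--Pitaevskii equation in an accelerated lattice}
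\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional cubic Schr\"odinger equation with a constant force and a smooth bounded potential. It describes a Bose--Einstein condensate in an accelerated optical lattice, and the nonlinear Landau--Zener system is its two-mode truncation. We prove that every solution of finite mass tunnels out of the lattice completely: its momentum distribution stays tight around the momentum of a freely falling particle. There is no restriction on the size of the data, on the depth of the lattice, or on the sign and strength of the interaction. In particular there are no breathers. We also show that, in the falling frame, the Zakharov--Shabat transmission coefficient converges for large time, and that its limit accounts for all the mass.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}

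A quantum particle in a periodic potential, pushed by a weak constant force, sweeps its Bloch band periodically in time. At each passage near the edge of the band, a fraction of the mass tunnels to the next band, as predicted by the Landau--Zener formula \cite{La,Ze}. For a Bose--Einstein condensate in an accelerated optical lattice, the relevant equation is
\begin{equation}\label{eq:phys}
i\partial_t\psi=\frac12(-i\partial_x-\alpha t)^2\psi+v\cos(x)\psi+g|\psi|^2\psi .
\end{equation}
Wu and Niu \cite{WN} truncated \eqref{eq:phys} to two Fourier modes, and found that the interaction can change the tunneling probability drastically; see also \cite{ZG,Liu}. Carles and Fermanian-Kammerer \cite{CF} analyzed the large time behavior of the resulting system of two ordinary differential equations, and constructed its scattering operator.

That system describes one passage through one gap. It does not tell what becomes of the condensate after infinitely many passages. In the physics literature the condensate is expected to escape, and decay rates are computed from nonlinear resonances \cite{WSM}. However, the interaction can work against tunneling. An attractive condensate forms solitons, which deepen their own well, and tight-binding models display self-trapping \cite{KKF}. The goal of this paper is to prove that, for the full equation, the total tunneling probability is always one.

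For $g=0$, the underlying operator has purely absolutely continuous spectrum when the potential is bounded together with two derivatives \cite{BCDSSW}; dynamical results can be found in \cite{AN,ABDN}. Some regularity is needed, since rough potentials can produce purely singular spectrum \cite{DSS,Pe}. For $v=0$, the force is removed by a change of frame \cite{AH,CN}, and the equation is integrable \cite{ZS,CL}. When both terms are present, the available analysis concerns stationary solutions in the tight-binding limit \cite{Sa}. Nonlinear adiabatic theorems \cite{FJ,BS} deal with bounded intervals of the slow time. We know of no earlier description of the large time dynamics. In related problems without a force, large data results usually leave a localized or weakly localized remainder \cite{Tao,SS}; criteria which exclude breathers are given in \cite{AC}.

\subsection{Mathematical setting}

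Let $\alpha\ne0$. The unknown $\ee^{-i\alpha tx}\psi$ solves an autonomous equation with the additional potential $\alpha x$. After a scaling and possibly a reflection, it is of the form
\begin{equation}\label{eq:main}
i\partial_tu=Hu+g|u|^2u,\quad u(0)=u_0;\qquad H=\frac12D^2-x+V(x),\quad D=-i\partial_x,
\end{equation}
with $x\in\R$ and $g\in\R$. We do not need $V$ to be periodic. We fix numbers $A_k\ge 0$ and assume that $V$ belongs to
\[
\cV=\{V\in C^\infty(\R;\R):\ \|V^{(k)}\|_{L^\infty}\le A_k\ \text{ for all }k\ge0\}.
\]
Thus $V$ may be a lattice of any depth, a quasi-periodic or disordered potential, or a bounded double well. The set $\cV$ is translation invariant and compact in $C^\infty_{\rm loc}$.

Equation \eqref{eq:main} is invariant under time translations and under the time reversal $u\mapsto\bar u(-t,x)$, which changes the sign of the momentum. The \emph{translate} $\ee^{-ix_0t}u(t,x+x_0)$ solves \eqref{eq:main} with the potential $V(\cdot+x_0)$. The \emph{falling frame} is defined by
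\begin{equation}\label{eq:AH}
u(t,x)=\ee^{i(tx-t^3/6)}\phi(t,x-t^2/2),
\end{equation}
so that $|\hat u(t,\xi)|=|\hat\phi(t,\xi-t)|$ and
\begin{equation}\label{eq:fall}
i\partial_t\phi=\frac12D^2\phi+Y\phi+g|\phi|^2\phi,\qquad Y(t,x)=V(x+t^2/2).
\end{equation}

\begin{notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $\langle f,h\rangle=\int f\bar h$. For a set $I$ of frequencies, $\cM_u(t;I)=\|\one_I(D)u(t)\|^2$; the index $u$ is often omitted. We fix $M_0>0$ arbitrarily. A \emph{solution} is a solution of \eqref{eq:main} with some potential in $\cV$, and with mass $\|u_0\|^2\le M_0$. Unless otherwise stated, constants depend only on $g$, $M_0$ and $\cV$. A bounded subset of $L^2$ is \emph{tight} if $\|\one_{|D|\ge R}f\|\to0$ as $R\to\infty$, uniformly on this set. A single function is tight, and so is a bounded subset of $H^s$, $s>0$.
\end{notation}

\begin{lemma}\label{lem:exist}
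For $u_0\in L^2$, \eqref{eq:main} has a unique solution in $C(\R;L^2)\cap L^6_{\rm loc}(\R;L^6)$, which depends continuously on $u_0$. Its mass is constant, and
\begin{equation}\label{eq:L6}
\sup_{t\in\R}\int_t^{t+1}\|u(\tau)\|_{L^6}^6\,d\tau\le C.
\end{equation}
The flow acts continuously on $H^s$, $s\ge0$, and preserves the Schwartz class.
\end{lemma}

\begin{proof}
Equation \eqref{eq:fall} is the cubic Schr\"odinger equation with a smooth bounded potential. The usual theory \cite{Ts,Caz} applies, through the Strichartz estimates and the bound $\||\phi|^2w\|_{L^1_TL^2}\le T^{1/2}\|\phi\|_{L^6_TL^6}^2\|w\|_{L^6_TL^6}$. The estimate \eqref{eq:L6} is uniform in $t$ because \eqref{eq:main} is autonomous.
\end{proof}

All the identities below are computed for Schwartz data and extended by continuity. Set $j=\IM(\bar uu_x)$, $P=\int j$ and $E=\int(\frac12|u_x|^2+V|u|^2+\frac g2|u|^4)$. For $H^1$ solutions,
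\begin{equation}\label{eq:laws}
\partial_t|u|^2+\partial_xj=0,\qquad \dot P=\int(1-V')|u|^2,\qquad\dot E=P.
\end{equation}

\subsection{Scattering}

A free particle under a unit force has momentum $t+\cO(1)$. The main result says that the same is true for the whole condensate.

\begin{theorem}\label{theo:main}
Let $g\in\R$, $V\in\cV$ and $u_0\in L^2(\R)$. Then
\[
\lim_{R\to\infty}\ \sup_{t\in\R}\ \big\|\one_{|D-t|\ge R}\,u(t)\big\|=0 .
\]
The limit is uniform for $V\in\cV$ and $u_0$ in any tight set.
\end{theorem}

\begin{corollary}\label{cor}
$1.$ For all $E_0\in\R$, $\|\one_{(-\infty,E_0]}(\frac12D^2+V)u(t)\|\to0$ as $t\to\pm\infty$. For periodic $V$, the population of any finite set of Bloch bands thus tends to zero.\\
$2.$ If the orbit $\{u(t)\}_{t\ge0}$ is precompact in $L^2$ modulo translations, then $u=0$. In particular there is no periodic, quasi-periodic or almost periodic solution of finite nonzero mass.\\
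$3.$ If $u_0\in H^1$ and $xu_0\in L^2$, then as $t\to\pm\infty$,
\[
\|(D-t)u(t)\|=o(|t|),\qquad\|(x-t^2/2)u(t)\|=o(t^2).
\]
\end{corollary}

The escaped wave may contain solitons, so it need not behave linearly. Its natural description uses the scattering data of the integrable equation. For $\phi\in L^2$ and $\RE\kappa$ large, let $\beta\in H^1$ be the small solution of
\[
\beta'=\bar\phi-2\kappa\beta-g\phi\beta^2,\qquad\text{and set}\qquad\cA(\kappa;\phi)=\int_\R\phi\beta
\]
(see Section~\ref{sec:ric}). Then $\ee^{g\cA}$ is the inverse transmission coefficient of the Zakharov--Shabat system $\Psi'=\left(\begin{smallmatrix}\kappa&\phi\\ g\bar\phi&-\kappa\end{smallmatrix}\right)\Psi$, with $g\beta=\Psi_2/\Psi_1$. For $g=0$, $\cA$ is the Stieltjes transform of $|\hat\phi|^2$. In general it encodes a nonlinear version of the momentum distribution.

\begin{theorem}\label{theo:scat}
There exists $N_0$ such that, for every solution and every $\kappa$ with $\RE\kappa\ge N_0$, there are numbers $\cA^\pm(\kappa)$ with
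\[
\cA(\kappa;\phi(t))=\cA^\pm(\kappa)+\cO_\kappa\Big(\frac1{|t|}\Big)\quad\text{as }t\to\pm\infty .
\]
No mass is lost in the limit: $2\kappa\cA^\pm(\kappa)\to\|u_0\|^2$ as $\kappa\to+\infty$.
\end{theorem}

This is the analogue for the full equation of the convergence of the two populations in \cite{CF}, where the rate is also $1/|t|$.

\begin{remark}
We do not prove the convergence of phases, so we do not obtain an asymptotic profile in $L^2$. The escape time is uniform on tight sets, but it comes from a compactness argument and is not explicit. The finiteness of the mass is used in an essential way, and spatially periodic solutions of \eqref{eq:phys} are not covered.
\end{remark}

The proof adapts several known ideas. We use propagation observables in the spirit of \cite{SiSo}, corrected by a normal form as in \cite{CKSTT,KT}. The reduction to a rigidity theorem, and then to a minimal solution, follows the schemes of \cite{MM,KM}, and the control of the spatial center follows \cite{DHR}. Commutators with exponential weights go back to \cite{FH}, and steep Carleman weights which flatten at infinity to \cite{Bu}. The identities \eqref{eq:G} are those of the diagonal Green function in \cite{HKV}.

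Section~\ref{sec:prep} isolates two intermediate statements and gathers the tools. The first statement, a rigidity theorem, is proved in Section~\ref{sec:rigid}, and the second in Section~\ref{sec:escape}. Theorems~\ref{theo:main} and~\ref{theo:scat} and Corollary~\ref{cor} are deduced in Section~\ref{sec:scat}. A linear estimate is proved in the appendix.

\section{Preparation of the proof of Theorem~\ref{theo:main}}\label{sec:prep}

\subsection{Two intermediate statements}

We call a solution \emph{non-radiating} if its orbit $\{u(t)\}_{t\in\R}$ is tight. No spatial localization is required.

\begin{proposition}\label{prop:rigid}
The only non-radiating solution is $u=0$.
\end{proposition}

From this we shall deduce a weak form of Theorem~\ref{theo:main}.

\begin{proposition}\label{prop:escape}
Let $\cS$ be a family of solutions whose initial data form a tight set. Then
\[
\sup_{u\in\cS}\cM_u\big(t;|\xi-t|\ge t^{2/3}\big)\to0\quad\text{as }t\to+\infty .
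\]
\end{proposition}

\subsection{Technical results}

We need three tools. The first is the weak continuity of the flow.

\begin{lemma}\label{lem:comp}
Let $u_n$ be solutions with potentials $V_n$. Along a subsequence, $V_n\to V$ in $C^\infty_{\rm loc}$, and there is a solution $u$ with potential $V$ such that $u_n(t_n)\rightharpoonup u(t)$ in $L^2$ whenever $t_n\to t$.
\end{lemma}

\begin{proof}
We work with \eqref{eq:fall}. By \eqref{eq:L6}, $F_n=(Y_n+g|\phi_n|^2)\phi_n$ is bounded in $L^2_{\rm loc}(\R;L^2)$. Hence $\phi_n$ is locally equicontinuous with values in $H^{-2}$, and a subsequence converges weakly in $L^2$, locally uniformly in time, to some $\phi$. The local smoothing estimate $\||D|^{1/2}\ee^{-itD^2/2}f\|_{L^\infty_xL^2_t}\le C\|f\|$ (see \cite{KPV}) and Duhamel's formula bound $\phi_n$ in $L^2_{\rm loc}(\R;H^{1/2}_{\rm loc})$. By the Aubin--Lions lemma, $\phi_n\to\phi$ in $L^2_{\rm loc}(\R^2)$. Therefore $F_n\rightharpoonup(Y+g|\phi|^2)\phi$, and we can pass to the limit in Duhamel's formula.
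\end{proof}

The second tool is a weighted estimate for the linear equation, proved in Appendix~\ref{sec:app}. It expresses that the force of the lattice averages out.

\begin{lemma}\label{lem:K}
Let $\Lambda\ge0$ and $B>0$. There exists $C=C(\Lambda,B,\cV)$ with the following property. Let $V\in\cV$, let $b(x)$ be real with $\|b\|_{C^2}\le B$, and let $\varphi\in C^1(\R)$ be bounded from above with $0\le\varphi'\le\Lambda$. If $U\in L^2(\R;H^2)$ and $f=(i\partial_t-H)U\in L^2(\R^2)$, then
\[
\Big|\iint b'|U|^2\ee^{2\varphi}\,dx\,dt\Big|\le\frac14\iint|U|^2\ee^{2\varphi}\,dx\,dt+C\iint|f|^2\ee^{2\varphi}\,dx\,dt .
\]
\end{lemma}

The third tool says that, at high frequency, mass is transported at unit speed in $\xi$. Fix a smooth nondecreasing function $\Theta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Let $c(t)$ and $N(t)$ be $C^1$ functions with
\[
N\ge1,\quad c\ge2N,\quad|\dot c|\le2,\quad|\dot N|\le1 .
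\]
With $z=(\xi-c)/N$, set
\begin{equation}\label{eq:a}
a(t,\xi)=\Theta(z),\qquad\dot a:=(\partial_t+\partial_\xi)a=N^{-1}\Theta'(z)(1-\dot c-z\dot N).
\end{equation}

\begin{lemma}\label{lem:prop}
For every solution there are functions $\mathcal K(t)$ and $\mathcal R(t)$ such that
\[
\frac d{dt}\big(\langle a(t,D)u,u\rangle+\mathcal K\big)=\langle\dot a(t,D)u,u\rangle+\mathcal R,
\]
with $|\mathcal K|\le CN^{-1}$ and $|\mathcal R|\le CN^{-2}(1+\|u\|_{L^6}^6)$.

Suppose in addition that $\sup_t\|u(t)\|_{H^s}\le B$, where $s=2/5$ or $s>1/2$. Put $s^*=2/5$ in the first case and $s^*=2s$ in the second. Then $|\mathcal K|+|\mathcal R|\le C_{s,B}N^{-2-s^*}$.
\end{lemma}

\begin{proof}
{\bf Step 1: The identity.} Primes on $a$ denote $\xi$-derivatives. On the hyperplane $\xi_1-\xi_2+\xi_3-\xi_4=0$, put $h=\xi_2-\xi_1$ and $k=\xi_4-\xi_1$. For a symbol $m$, let
\[
I(m;f_1,\dots,f_4)=\frac1{(2\pi)^3}\int m\,\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}\hat f_3(\xi_3)\overline{\hat f_4(\xi_4)}\,d\xi_1d\xi_2d\xi_3,
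\]
and write $I(m)$ when all the $f_j$ equal $u$. We have
\[
a(\xi_1)-a(\xi_2)+a(\xi_3)-a(\xi_4)=hk\,m_a,\qquad m_a=\int_{[0,1]^2}a''(\xi_1+s_1h+s_2k)\,ds_1ds_2,
\]
and $\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2=2hk$. Let $F=(V+g|u|^2)u$, $b=a'/\xi$ and $\dot b=(\partial_t+\partial_\xi)b$. Equation \eqref{eq:main} gives
\begin{align*}
\frac d{dt}\langle a(D)u,u\rangle&=\langle\dot a(D)u,u\rangle+\langle i[V,a(D)]u,u\rangle+\frac{ig}2I(hk\,m_a),\\
\frac d{dt}\langle Vb(D)u,u\rangle&=\Big\langle\Big(V'a'(D)-\frac i2V''b(D)+V\dot b(D)\Big)u,u\Big\rangle\\
&\quad-i\langle Vb(D)F,u\rangle+i\langle Vb(D)u,F\rangle,\\
\frac d{dt}I(m_a)&=-iI(hk\,m_a)+I(m_{\dot a})+i\sum_{l=1}^4(-1)^lI_l,
\end{align*}
where $I_l$ is $I(m_a)$ with $F$ in the $l$-th slot. We take
\[
\mathcal K=\RE\Big(\langle Vb(D)u,u\rangle+\frac g2I(m_a)\Big).
\]
The terms $I(hk\,m_a)$ cancel. The remainder $\mathcal R$ consists of $\RE\langle Lu,u\rangle$, with $L=i[V,a(D)]+V'a'(D)$, of the terms containing $b$ or $\dot b$, and of $I(m_{\dot a})$ and the $I_l$.

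\smallskip\noindent{\bf Step 2: Estimates at the level of $L^2$.} The symbol $a$ vanishes for $\xi\le N$. Hence $|b|+|\dot b|\le CN^{-2}$. Write $a''(\xi)=\int\ee^{iy\xi}\nu(y)\,dy$. Then $|\nu(y)|=N^{-1}|\nu_0(Ny)|$, where $\nu_0$ is a fixed Schwartz function, and $\nu_0(0)=0$ because $\int\Theta''=0$. Therefore
\[
\int|\nu|\le CN^{-2},\qquad\int\frac{|\nu(y)|}{|y|}\,dy\le CN^{-1}.
\]
By Taylor's formula, the kernel of $L$ is bounded by $\frac12A_2|\nu(x'-x)|$, so $\|L\|\le CN^{-2}$. Next, $I(m_a;f_1,\dots,f_4)$ equals
\[
\int_\R\nu(y)\int_{[0,1]^2}\int_\R f_1\big(x+(1-s_1-s_2)y\big)\bar f_2(x-s_1y)f_3(x)\bar f_4(x-s_2y)\,dx\,ds_1ds_2\,dy .
\]
H\"older's inequality yields
\begin{equation}\label{eq:holder}
|I(m_a;f_1,\dots,f_4)|\le CN^{-2}\prod_l\|f_l\|_{L^{r_l}},\qquad\sum_l\frac1{r_l}=1,
\end{equation}
and the same bound holds for $m_{\dot a}$. We use it with exponents $(2,6,6,6)$, placing $F$ in $L^2$. Since $\|F\|\le C(1+\|u\|_{L^6}^3)$, the bound on $\mathcal R$ follows. For $\mathcal K$, apply the Cauchy--Schwarz inequality in $(x,s_1)$ to the products $f_2f_3$ and $f_1f_4$. When $f_l=u$, the inner integral is at most $\|u\|^4/|y|$, so $|I(m_a)|\le CN^{-1}$.

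\smallskip\noindent{\bf Step 3: Estimates in $H^s$.} Let $\Pi=\pi(D/N)$, where $\pi$ is smooth, supported in $[-\frac14,\frac14]$ and equal to $1$ near $0$. Thus $\|(1-\Pi)f\|\le CN^{-s}\|f\|_{H^s}$. Up to an error $\cO(N^{-\infty})$ in $L^\infty$, $V$ and $V'$ have frequencies in $[-N/2,N/2]$. Hence $\|L\Pi\|+\|\Pi L\|=\cO(N^{-\infty})$ and $\langle Lu,u\rangle=\cO(N^{-2-2s})$.

A term containing $b$ or $\dot b$ is bounded by $CN^{-2}\|\one_{|D|\ge N}f_1\|\,\|\one_{|D|\ge N}f_2\|$. Here each $f_l$ is $u$ or $F$, possibly multiplied by $V$ or $V''$, and $F$ occurs at most once. For $s>1/2$, $F$ is bounded in $H^s$, and we gain $N^{-2s}$. For $s=2/5$, $F$ is bounded in $L^2$, and we gain $N^{-2/5}$.

Finally, $\xi_1+s_1h+s_2k$ is a convex combination of the $\xi_l$. On the supports of $m_a$ and $m_{\dot a}$, one of the $|\xi_l|$ is therefore at least $N$, and then a second one is at least $N/3$. So $I$ vanishes when three of its arguments carry the factor $\Pi$. If $s>1/2$, we apply \eqref{eq:holder} with two factors $(1-\Pi)f_l$ in $L^2$ and the others in $L^\infty$. If $s=2/5$, then $H^s\subset L^{10}$, and at least one of any three slots occupied by $u$ carries $1-\Pi$. We place this one in $L^2$, the two others in $L^{10}$, and the fourth argument ($u$ or $F$) in $L^{10/3}$.
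\end{proof}

Apply Lemma~\ref{lem:prop} on $[t,t+\tau]$ with $N(t')=(R+t'-t)/4$ and $c=3N$. Then $\dot a\ge0$. Using \eqref{eq:L6}, we get, for all $t\in\R$, $\tau\ge0$ and $R\ge4$,
\begin{equation}\label{eq:F}
\cM(t;\xi\ge R)\le\cM\Big(t+\tau;\xi\ge\frac{R+\tau}2\Big)+\frac{C_0}R .
\end{equation}
By time reversal,
\begin{equation}\label{eq:B}
\cM(t;\xi\le-R)\le\cM\Big(t-\tau;\xi\le-\frac{R+\tau}2\Big)+\frac{C_0}R .
\end{equation}
Under the $H^s$ assumption of the lemma, $C_0/R$ can be replaced by $C_{s,B}R^{-1-s^*}$.

\section{Absence of non-radiating solutions}\label{sec:rigid}

The proof of Proposition~\ref{prop:rigid} has four steps.
\begin{enumerate}
\item Non-radiating solutions are smooth, with uniform bounds.
\item Waves of small amplitude are accelerated.
\item A non-radiating solution of minimal mass is localized around a slowly moving point.
\item A weighted momentum of this solution is bounded, but grows linearly.
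\end{enumerate}

\subsection{Regularity}

\begin{lemma}\label{lem:reg}
Every non-radiating solution satisfies $\cM(t;|\xi|\ge R)\le2C_0/R$ for $R\ge4$, and $\|u(t)\|_{H^s}\le C_s$ for all $t$ and $s$. The constants do not depend on the solution.
\end{lemma}

\begin{proof}
Letting $\tau\to\infty$ in \eqref{eq:F} and \eqref{eq:B} gives the first bound, hence a bound in $H^{2/5}$. The improved estimates then give $\cM(t;|\xi|\ge R)\le CR^{-7/5}$, hence a bound in $H^{3/5}$. For $s>1/2$, a bound in $H^s$ gives $\cM(t;|\xi|\ge R)\le CR^{-1-2s}$, hence a bound in $H^{s+1/4}$. We iterate.
\end{proof}

In particular, the set of non-radiating solutions is stable under translations in time and space, and under the limits of Lemma~\ref{lem:comp}. On this set, the convergence in that lemma is locally uniform in $x$.

\subsection{Acceleration of small waves}

Fix a real $\theta\in C_0^\infty((-1,1))$ such that $\sum_{k\in\Z}\theta(t-k)^2=1$. Then $\int\theta^2=1$.

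\begin{lemma}\label{lem:acc}
There exist $\eps_0>0$ and $C$ such that, if $u\in C(\R;H^2)$ is a solution, $T\ge1/\eps_0$, and $|g||u|^2\le\eps_0$ on $[-T,T]\times\R$, then
\[
T\|u_0\|^2\le C\int_{-1}^1|P(Ts)|\,ds .
\]
\end{lemma}

\begin{proof}
Let $\theta_T(t)=\theta(t/T)$. Apply Lemma~\ref{lem:K} to $U=\theta_Tu$, with $\varphi=0$, $b=V$ and $f=g\theta_T|u|^2u+i\theta_T'u$. For $\eps_0$ small,
\[
\Big|\iint\theta_T^2V'|u|^2\Big|\le\Big(\frac14+C\eps_0^2\Big)T\|u_0\|^2\le\frac T2\|u_0\|^2 .
\]
By \eqref{eq:laws}, $-\int(\theta_T^2)'P=\int\theta_T^2\dot P\ge\frac T2\|u_0\|^2$.
\end{proof}

We say that a sequence of solutions $w_n$ is \emph{stalled at level $\mu$} if, for all $t\in\R$ and $R\ge4$,
\begin{equation}\label{eq:stall}
\mu-\frac{2C_0}R\le\liminf_n\cM_{w_n}(t;|\xi|<R)\le\limsup_n\cM_{w_n}(t;|\xi|<R)\le\mu .
\end{equation}
Such a sequence may carry an additional wave of large amplitude at frequencies tending to infinity. Note that \eqref{eq:stall} implies, for $R'>R$,
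\begin{equation}\label{eq:gap}
\limsup_n\cM_{w_n}(t;R\le|\xi|<R')\le\frac{2C_0}R .
\end{equation}

\begin{lemma}\label{lem:disp}
Let $(w_n)$ be stalled at level $\mu$. If $w_n(0,\cdot+x_n)\rightharpoonup0$ in $L^2$ for every sequence $(x_n)$, then $\mu=0$.
\end{lemma}

\begin{proof}
Fix $R\ge4$. Let $z_n$ solve the \emph{linear} equation with the same potential as $w_n$, and $z_n(0)=\one_{|D|<R}w_n(0)$. Along a subsequence, $\|z_n\|^2\to\mu_R\in[\mu-2C_0/R,\mu]$. Since $[D,H]=i(1-V')$,
\begin{equation}\label{eq:Dz}
\|Dz_n(t)\|\le\big(R+(1+A_1)|t|\big)\|z_n\| .
\end{equation}
All the translates of $z_n(0)$ tend weakly to $0$. By Lemma~\ref{lem:comp} with $g=0$, the same holds for $z_n(t_n)$ when $t_n$ is bounded. Together with \eqref{eq:Dz}, this shows that $\|z_n(t)\|_{L^\infty}\to0$, locally uniformly in $t$. Now
\[
\Big|\frac d{dt}\langle w_n,z_n\rangle\Big|\le|g|\,\|w_n\|_{L^3}^3\|z_n\|_{L^\infty},
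\]
so \eqref{eq:L6} gives $\langle w_n(t),z_n(t)\rangle\to\mu_R$ for each $t$. Expanding the square and using \eqref{eq:stall} and \eqref{eq:Dz}, we find
\[
\limsup_n\|\one_{|D|<R'}w_n(t)-z_n(t)\|^2\le\mu-\mu_R+\frac{C_{t,R}}{R'} .
\]
We combine this with \eqref{eq:gap} and let $R'\to\infty$:
\[
\limsup_n\|\one_{|D|\ge R}z_n(t)\|\le CR^{-1/2}.
\]
The momentum $P_n$ of $z_n$ thus satisfies $\limsup_n|P_n(t)|\le CR+CR^{-1/2}|t|$, with $C$ independent of $R$. Lemma~\ref{lem:acc} with $g=0$, and Fatou's lemma, give $T\mu_R\le CR+CR^{-1/2}T$ for all large $T$. Hence $\mu_R\le CR^{-1/2}$, and $R\to\infty$ yields $\mu=0$.
\end{proof}

\subsection{A minimal solution}

\begin{lemma}\label{lem:min}
Suppose that Proposition~\ref{prop:rigid} fails. Then there are a nonzero non-radiating solution $u$ and points $x(t)$ such that $\{u(t,x(t)+\cdot)\}_{t\in\R}$ is precompact in $H^1$, and
\begin{equation}\label{eq:slow}
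\sup_{|t-s|\le T}|x(t)-x(s)|=o(T)\quad\text{as }T\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The momentum of a non-radiating solution is bounded. By Lemma~\ref{lem:acc}, a nonzero one satisfies $|g||u|^2>\eps_0$ at some point. Let $m$ be the infimum of the masses of nonzero non-radiating solutions. Take a minimizing sequence, translated so that this point is $(0,0)$. Its limit $u$ is non-radiating and nonzero, with mass at most $m$. So its mass is exactly $m$, and $m>0$.

For any times $t_n$, the sequence $u(t_n+\cdot)$ is stalled at level $m$, by Lemma~\ref{lem:reg}. Lemma~\ref{lem:disp} therefore excludes $\|u(t_n)\|_{L^\infty}\to0$. So there are $\delta>0$ and points $x(t)$ with $|u(t,x(t))|\ge\delta$. Any weak limit of $u(t_n,x(t_n)+\cdot)$ is the initial value of a nonzero non-radiating solution. Its mass is at least $m$, so the convergence is strong in $L^2$, and then in $H^1$ by Lemma~\ref{lem:reg}. This proves the precompactness. In particular
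\[
\omega(R):=\sup_t\|u(t)\|_{H^1(|x-x(t)|\ge R)}^2\to0\quad\text{as }R\to\infty .
\]

We first check that
\begin{equation}\label{eq:lip}
|x(t)-x(s)|\le C_1(1+|t-s|)
\end{equation}
for some $C_1$. Choose $r$ with $\omega(r)\le m/3$, and suppose $d=|x(t)-x(s)|>2r$. Test the first law in \eqref{eq:laws} against a function with values in $[0,1]$ and slope at most $1/(d-2r)$, equal to $1$ on $|x-x(s)|\le r$ and to $0$ on $|x-x(t)|\le r$. Since $\|j\|_{L^1}\le C$, we get $m/3\le C|t-s|/(d-2r)$, which gives \eqref{eq:lip}.

Now let $T\ge1$, $|t-s|\le T$ and $R=2C_1T$. Let $\chi$ be the function $x-x(s)$ truncated at the levels $\pm2R$. For $\tau$ between $s$ and $t$, $|x(\tau)-x(s)|\le R$, so $\chi'=1$ on $|x-x(\tau)|\le R$. By \eqref{eq:laws},
\[
\Big[\int\chi|u|^2\Big]_s^t=\int_s^tP+\cO\big(T\omega(R)\big)=E(t)-E(s)+o(T)=o(T),
\]
because $E$ is bounded. On the other hand,
\[
\Big|\int\chi|u(\tau)|^2-m\big(x(\tau)-x(s)\big)\Big|\le\int_0^{4R}\omega(\rho)\,d\rho=o(T).
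\]
This proves \eqref{eq:slow}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

Let $u$ be given by Lemma~\ref{lem:min}. Put $W=g|u|^2$ and
\[
\Lambda=1+4\sup_{t,x}|V+W|^2 .
\]
Let $\eps\in(0,1)$, to be fixed at the end. In this proof, the constants $C$ may depend on $u$ and $\Lambda$, but not on $\eps$.

\smallskip\noindent{\bf Step 1: The weight.} By \eqref{eq:slow}, there is a Lipschitz function $y(t)$ such that
\[
|\dot y|\le\eps^2,\qquad\sup_t|y(t)-x(t)|<\infty,\qquad|u(t,x)|\le\eps\ \text{ for }x\ge y(t).
\]
To construct it, interpolate $x(t)$ linearly on a coarse enough grid and add a large constant. With $z=\eps(x-y(t))$, set
\[
\zeta=\Theta(z-1),\quad\chi=\Theta(z-3),\quad\sigma=\Lambda\big(1-\Theta(z-5)\big),\quad\varphi=\int_{y(t)}^x\sigma\,dx' .
\]
Then $|u|\le\eps$ on the support of $\zeta$, and $\zeta=1$ on the support of $\chi$. Also $\sigma=\Lambda$ on the supports of $1-\chi$ and of $\zeta_x$. The weight $\varphi$ is bounded from above, $\varphi_x=\sigma$ and $\varphi_t=-\dot y\sigma$. Define
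\[
v=\ee^\varphi u,\qquad J(t)=\IM\int\bar vv_x,\qquad\cD(t)=\int\big(|v|^2+\sigma|v_x|^2\big).
\]
For fixed $\eps$, $J$ and $\cD$ are bounded on $\R$. Moreover $\inf_t\cD(t)>0$, since half of the mass lies within a bounded distance of $y(t)$.

\smallskip\noindent{\bf Step 2: The weighted momentum.} The function $v$ solves
\[
iv_t=\Big(H+W-\frac{\sigma^2}2\Big)v+\sigma v_x+\frac{\sigma_x}2v+i\varphi_tv .
\]
Since $\dot J=2\RE\int iv_t\bar v_x$, we obtain
\[
\dot J=\int\Big(1-(V+W)_x+\sigma\sigma_x-\frac{\sigma_{xx}}2\Big)|v|^2+2\int\sigma|v_x|^2-2\dot y\int\sigma\RE(iv\bar v_x).
\]
The terms containing $\sigma_x$, $\sigma_{xx}$ or $\dot y$ are $\cO(\eps\cD)$. We split
\[
V+W=(1-\chi)(V+W)+\chi W+b,\qquad b=\chi V .
\]
The first piece lives where the weight is steep. An integration by parts and the choice of $\Lambda$ give
\[
\Big|\int\big((1-\chi)(V+W)\big)_x|v|^2\Big|\le\frac14\int|v|^2+\int\sigma|v_x|^2 .
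\]
The second piece lives where $u$ is small. Since $u_x$ is bounded, $|(\chi W)_x|\le C\eps$. Therefore
\begin{equation}\label{eq:J}
\dot J\ge\Big(\frac34-C\eps\Big)\cD-\int b_x|v|^2 .
\end{equation}

\smallskip\noindent{\bf Step 3: The lattice term.} For $k\in\Z$, let $\theta_k(t)=\theta(\eps t-k)$, which is supported in $I_k=\{|\eps t-k|\le1\}$. Let $\varphi_k$ and $b_k$ be $\varphi$ and $b$ frozen at time $k/\eps$. On $I_k$ we have $|y(t)-y(k/\eps)|\le\eps$, so
\begin{equation}\label{eq:freeze}
|\varphi-\varphi_k|+|b_x-b_k'|\le C\eps .
\end{equation}
The function $U_k=\theta_k\zeta u$ satisfies
\[
f_k:=(i\partial_t-H)U_k=WU_k+i(\theta_k\zeta)_tu+\theta_k\Big(\zeta_xu_x+\frac12\zeta_{xx}u\Big).
\]
All the coefficients of $u$ and $u_x$ are $\cO(\eps)$. Moreover $\ee^\varphi u_x=v_x-\sigma v$, and $\sigma\ge1$ on the support of $\zeta_x$. Hence
\[
\iint|f_k|^2\ee^{2\varphi_k}\le C\eps^2\int_{I_k}\cD .
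\]
We apply Lemma~\ref{lem:K} to $(U_k,\varphi_k,b_k)$; its constant does not depend on $\eps$ or $k$. Since $\theta_k^2b_x|v|^2=b_x|U_k|^2\ee^{2\varphi}$, \eqref{eq:freeze} yields
\begin{equation}\label{eq:lat}
\Big|\iint\theta_k^2b_x|v|^2\Big|\le\frac14\int\theta_k^2\cD+C\eps\int_{I_k}\cD .
\end{equation}

\smallskip\noindent{\bf Step 4: Conclusion.} Let $\Omega_n=\sum_{|k|\le n}\theta_k^2$. It equals $1$ for $|t|\le n/\eps$, and $\int|\Omega_n'|\le C$. Multiply \eqref{eq:J} by $\Omega_n$, integrate, and use \eqref{eq:lat}:
\[
\Big(\frac12-C\eps\Big)\int_{|t|\le n/\eps}\cD\le C\sup_t|J|+C\sup_t\cD .
\]
Fix $\eps$ so that $C\eps\le1/4$. The left hand side tends to infinity with $n$, while the right hand side does not depend on $n$. This contradiction proves the proposition. \qed

\section{Escape of the mass}\label{sec:escape}

We now prove Proposition~\ref{prop:escape}.

\smallskip\noindent{\bf Step 1: The low frequencies are emptied.} Let $m_u(t)=\cM_u(t;\xi<t/4)$. We claim that
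\begin{equation}\label{eq:empty}
\sup_{u\in\cS}m_u(t)\to0\quad\text{as }t\to+\infty .
\end{equation}
By \eqref{eq:F} and the conservation of mass, for $t'\ge2t\ge0$ and $R\ge4$,
\begin{equation}\label{eq:mono}
m_u(t')\le\cM_u(t;\xi<R)+\frac{C_0}R .
\end{equation}
In particular, $m_u(t')\le m_u(t)+4C_0/t$ if $t\ge16$.

Suppose that $m_{u_n}(t_n)\ge\delta>0$ with $u_n\in\cS$ and $t_n\to\infty$. Write $m_n=m_{u_n}$. After extraction, $m_n(2^k)\to\mu_k$ for each $k\ge4$. We have $\max(\delta,\mu_{k+1})\le\mu_k+4C_02^{-k}$, so $\mu_k$ converges to some $\mu\ge\delta$. Choose $k_n\to\infty$ slowly enough that $m_n(2^{k_n})$ and $m_n(2^{k_n+3})$ both tend to $\mu$. Set
\[
s_n=3\cdot2^{k_n},\qquad w_n(t)=u_n(s_n+t).
\]
Fix $t\in\R$ and $R\ge4$. For $n$ large, $2^{k_n+1}\le s_n+t\le2^{k_n+2}$. Two applications of \eqref{eq:mono} give
\[
m_n(2^{k_n+3})-\frac{C_0}R\le\cM_{w_n}(t;\xi<R)\le m_n(s_n+t)\le m_n(2^{k_n})+o(1).
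\]
By \eqref{eq:B} with $\tau=s_n+t$, and the tightness of the data,
\[
\cM_{w_n}(t;\xi\le-R)\le\frac{C_0}R+o(1).
\]
Hence $(w_n)$ is stalled at level $\mu$.

Let $w$ be a limit, in the sense of Lemma~\ref{lem:comp}, of spatial translates of $w_n$. By \eqref{eq:gap} and weak lower semicontinuity, $\cM_w(t;|\xi|\ge R)\le2C_0/R$ for all $t$. So $w$ is non-radiating, and $w=0$ by Proposition~\ref{prop:rigid}. Lemma~\ref{lem:disp} now gives $\mu=0$. This is a contradiction, and \eqref{eq:empty} is proved.

\smallskip\noindent{\bf Step 2: Two barriers.} Let $L\ge16$. We apply Lemma~\ref{lem:prop} with
\[
N(\tau)=(L+\tau)^{3/5},\qquad c_\pm(\tau)=L+\tau\pm N(\tau),\qquad\tau\ge0 .
\]
By \eqref{eq:a}, $\dot a\ge0$ for $c_-$ and $\dot a\le0$ for $c_+$. The errors add up to $\cO(L^{-1/5})$. We start the first barrier at a time $t_0$ and the second at time $0$:
\begin{align*}
\cM\big(t_0+\tau;\xi<L+\tau-2N(\tau)\big)&\le\cM(t_0;\xi<L)+CL^{-1/5},\\
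\cM\big(\tau;\xi\ge L+\tau+2N(\tau)\big)&\le\cM(0;\xi\ge L)+CL^{-1/5}.
\end{align*}
Choose $L$ large, and then $t_0$ large. By tightness and \eqref{eq:empty}, both right hand sides are as small as we wish, uniformly on $\cS$. Since $3/5<2/3$, the proposition follows. \qed

\section{Existence of scattering data}\label{sec:scat}

\subsection{The transmission coefficient}\label{sec:ric}

We need a spectral parameter which depends on $x$. Let $\kappa_0\in\mathbb C$ and $N=\RE\kappa_0\ge N_0$. Let $\kappa(x)$, $q(x)$ and $r(x)$ satisfy $\|\kappa-\kappa_0\|_{L^\infty}\le1$ and $\|q\|,\|r\|\le2\sqrt{M_0}$. The operators $(2\kappa\pm\partial_x)^{-1}$ have kernels bounded by $\ee^{-N|x-x'|}$. Their norm is $\cO(N^{-1})$ on $L^2$, and $\cO(N^{-1/2})$ from $L^2$ to $L^\infty$. For $N_0$ large, a contraction in the unit ball of $L^\infty$ thus solves successively
\[
\beta'=r-2\kappa\beta-gq\beta^2,\qquad h'=2(\kappa+gq\beta)h-q .
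\]
The solutions belong to $H^1$, depend analytically on $(\kappa,q,r)\in L^\infty\times L^2\times L^2$, and satisfy
\begin{equation}\label{eq:bh}
\|\beta\|+\|h\|\le CN^{-1},\qquad\|\beta\|_{L^\infty}+\|h\|_{L^\infty}\le CN^{-1/2}.
\end{equation}
Set $\cA[\kappa,q,r]=\int q\beta$, so that $\cA(\kappa_0;\phi)=\cA[\kappa_0,\phi,\bar\phi]$. Define
\[
\gamma=-2h\beta,\qquad G_1=\beta(2+g\gamma),\qquad G_2=2h .
\]
Pairing the linearized equation for $\beta$ with $h$, we obtain
\begin{equation}\label{eq:var}
2\,\delta\cA=\int\big(G_1\,\delta q+G_2\,\delta r+2\gamma\,\delta\kappa\big).
\end{equation}
Direct differentiation gives
\begin{equation}\label{eq:G}
G_1'=-2\kappa G_1+2r(1+g\gamma),\quad G_2'=2\kappa G_2-2q(1+g\gamma),\quad\gamma'=qG_1-rG_2 .
\end{equation}
With $S=qG_1+rG_2$, it follows that
\begin{equation}\label{eq:G2}
qG_1'+rG_2'=-2\kappa\gamma',\qquad qG_1'-rG_2'=-2\kappa S+4qr(1+g\gamma).
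\end{equation}
Finally, for real $N\ge N_0$, the equation for $\beta$ and \eqref{eq:bh} give
\begin{equation}\label{eq:quad}
2N\cA(N;\phi)=\Big\langle\frac{2N}{2N-iD}\phi,\phi\Big\rangle+\cO(N^{-1}).
\end{equation}

\subsection{An almost conservation law}

\begin{lemma}\label{lem:cons}
Let $N=\RE\kappa_0\ge N_0$ and $\lambda(t)=t-2i\kappa_0$. For every solution and all $t_1<t_2$,
\[
\big|\cA(\kappa_0;\phi(t_2))-\cA(\kappa_0;\phi(t_1))\big|\le\sum_{l=1,2}\frac C{N^2|\lambda(t_l)|}+C\int_{t_1}^{t_2}\frac{1+\|\phi(t)\|_{L^6}^3}{|\lambda(t)|^2}\,dt .
\]
\end{lemma}

\begin{proof}
Primes denote $x$-derivatives. We absorb the lattice by a correction of WKB type:
\[
\kappa=\kappa_0-\frac{iY}{2\lambda},\qquad\eta=\frac Y{2\lambda^2},\qquad q=\ee^\eta\phi,\qquad r=\ee^\eta\bar\phi .
\]
Since $|\lambda|\ge2N$, these functions are admissible for $N_0$ large. By \eqref{eq:var} and \eqref{eq:bh}, $\cA[\kappa,q,r]$ differs from $\cA(\kappa_0;\phi)$ by $\cO(N^{-2}|\lambda|^{-1})$. It remains to bound its time derivative. From \eqref{eq:fall},
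\begin{align*}
q_t&=\eta_tq+\frac i2q''-i\eta'q'-i(\widetilde Y+gqr)q,\\
r_t&=\eta_tr-\frac i2r''+i\eta'r'+i(\widetilde Y+gqr)r,
\end{align*}
where $\widetilde Y=Y+\frac12(\eta''-\eta'^2)+g(\ee^{-2\eta}-1)qr$. Integrating by parts and using \eqref{eq:G} and \eqref{eq:G2}, we find
\begin{align*}
\frac i2\int(G_1q''-G_2r'')&=i\int\big(-\kappa'S+2\kappa^2\gamma'+gqr\gamma'\big),\\
-i\int\eta'(G_1q'-G_2r')&=i\int\big(\eta''\gamma'-2\kappa\eta'S+4\eta'qr(1+g\gamma)\big).
\end{align*}
We insert these identities into \eqref{eq:var}. The terms $gqr\gamma'$ cancel, and
\begin{align*}
2\frac d{dt}\cA[\kappa,q,r]&=\int(\eta_t-2i\kappa\eta'-i\kappa')S+\int(2\kappa_t-4i\kappa\kappa'+iY')\gamma\\
&\quad+4i\int\eta'qr(1+g\gamma)+i\int(\eta''+Y-\widetilde Y)\gamma' .
\end{align*}
Since $Y_t=tY'$, our choice of $\kappa$ and $\eta$ gives
\[
\eta_t-2i\kappa\eta'-i\kappa'=-\frac{Y(2+Y')}{2\lambda^3},\qquad2\kappa_t-4i\kappa\kappa'+iY'=\frac{iY(1+Y')}{\lambda^2}.
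\]
Moreover $|\eta'|\le C|\lambda|^{-2}$ and $|\eta''+Y-\widetilde Y|\le C|\lambda|^{-2}(1+|\phi|^2)$. By \eqref{eq:bh}, $G_1$ and $G_2$ are bounded in $L^2$, and $\gamma$ is bounded in $L^1\cap L^\infty$. The four integrals are therefore $\cO\big(|\lambda|^{-2}(1+\|\phi\|_{L^6}^3)\big)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By time reversal, it suffices to consider $t\ge0$. Let
\[
\mathcal T_N(t)=\Big\langle\frac{D^2}{4N^2+D^2}\phi(t),\phi(t)\Big\rangle .
\]
This quantity decreases with $N$, and $\cM_u(t;|\xi-t|\ge2N)\le2\mathcal T_N(t)$. By \eqref{eq:quad},
\[
\mathcal T_N(t)=\|u_0\|^2-2N\RE\cA(N;\phi(t))+\cO(N^{-1}).
\]
For $\kappa_0=N$ we have $|\lambda|^2=t^2+4N^2$. Lemma~\ref{lem:cons} and \eqref{eq:L6} then give, for $t_0\ge1$ and $N\ge N_0$,
\begin{align}
\mathcal T_N(t)&\le\mathcal T_N(t_0)+\frac CN+\frac{CN}{t_0}\quad\text{for }t\ge t_0,\label{eq:late}\\
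\mathcal T_N(t)&\le\mathcal T_N(0)+\frac{Ct_0}N\quad\text{for }0\le t\le t_0.\label{eq:early}
\end{align}
Let $\eps>0$, and take $N=t_0^{3/4}$ in \eqref{eq:late}. By Proposition~\ref{prop:escape}, $\mathcal T_N(t_0)\to0$ as $t_0\to\infty$. We can thus fix $t_0$ so that $\mathcal T_N(t)\le\eps$ for all $t\ge t_0$ and all $N\ge t_0^{3/4}$. By \eqref{eq:early}, $\mathcal T_N(t)\le\eps$ also holds on $[0,t_0]$ when $N$ is large enough. All these choices are uniform for $V\in\cV$ and for data in a tight set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:scat}]
The existence of the limits and the rate follow from Lemma~\ref{lem:cons} and \eqref{eq:L6}. By Theorem~\ref{theo:main}, $\{\phi(t)\}_{t\in\R}$ is tight. Hence \eqref{eq:quad} shows that $2N\cA(N;\phi(t))\to\|u_0\|^2$ as $N\to\infty$, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{theo:main}, $\cM(t;|\xi|<R)\to0$ for every $R$. The first point follows, because $D\,\one_{(-\infty,E_0]}(\frac12D^2+V)$ is bounded. The second follows because a set which is precompact modulo translations is tight.

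For the third point, let $t\to+\infty$; the other limit is obtained by time reversal. By \eqref{eq:laws}, $P=\cO(t)$ and $E=\cO(t^2)$. The inequality $\|u\|_{L^4}^4\le C\|u\|^3\|Du\|$ then gives $\|Du\|=\cO(t)$ and $\|u\|_{L^4}^4=\cO(t)$. For every $R$,
\[
\big|P-t\|u_0\|^2\big|\le R\|u_0\|^2+\|\one_{|D-t|\ge R}u\|\,\|(D-t)u\| .
\]
So $P=t\|u_0\|^2+o(t)$ by Theorem~\ref{theo:main}. Integrating $\dot E=P$, we get $\|Du\|^2=t^2\|u_0\|^2+o(t^2)$, hence $\|(D-t)u\|=o(t)$. We conclude with
\[
\frac d{dt}\|(x-t^2/2)u\|^2=2\RE\big\langle(x-t^2/2)u,(D-t)u\big\rangle .\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:K}}\label{sec:app}

By Plancherel's theorem in time, it suffices to prove the estimate for functions $u(x)$, with $f=(H-\omega)u$, uniformly in $\omega\in\R$. We need it for $u\in H^2$ with $f\in L^2$. Then $xu\in L^2$, so by density we may take $u\in C_0^\infty$. The assumptions on $V$, $b$ and $\varphi$ are translation invariant, so we may assume that $\omega=0$, and also that $\varphi(0)=0$. Set
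\[
w=\ee^{2\varphi},\qquad I=\int w\big(|u|^2+|f|^2\big).
\]
We have $0\le w'\le2\Lambda w$ and $u''=2(V-x)u-2f$. Multiplying this equation by $w\langle x\rangle^{-1}\bar u$ and integrating, we obtain
\begin{equation}\label{eq:cacc}
\int w\langle x\rangle^{-1}|u'|^2\le CI .
\end{equation}
Let $K\ge1$. In Steps 1 and 2, the constants do not depend on $K$.

\smallskip\noindent{\bf Step 1: The forbidden region.} Multiply the equation by $\zeta_-^2w\bar u$, where $\zeta_-(x)=\Theta(-x-K-1)$. Since $-x\ge K$ on the support of $\zeta_-$, and $|(\zeta_-^2w)'|\le C\zeta_-w$, we get
\begin{equation}\label{eq:left}
\int_{x\le-K-2}w|u|^2\le CK^{-1}I .
\end{equation}

\smallskip\noindent{\bf Step 2: The oscillatory region.} For $x\ge1$, let $k=\sqrt{2x}$, $z_\pm=u\pm u'/(ik)$ and $\rho=|z_+|^2+|z_-|^2$. Then
\[
|u|^2=\frac\rho4+\frac12\RE(z_+\bar z_-),
\]
and $\int_{x\ge1}w\rho\le CI$ by \eqref{eq:cacc}. The equation gives $|z_\pm'\mp ikz_\pm|\le Ck^{-1}(\sqrt\rho+|f|)$, whence
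\begin{equation}\label{eq:z}
|\rho'|+\big|(z_+\bar z_-)'-2ikz_+\bar z_-\big|\le Ck^{-1}\big(\rho+|f|^2\big).
\end{equation}
Let $\zeta_+(x)=\Theta(x-K-1)$. By \eqref{eq:z} and an integration by parts,
\[
\int\zeta_+wb'z_+\bar z_-=-\int\Big(\frac{\zeta_+wb'}{2ik}\Big)'z_+\bar z_-+\cO(K^{-1}I)=\cO(K^{-1/2}I).
\]
For the non-oscillating part, we use that $\zeta_+w$ is nondecreasing:
\[
\Big|\int\zeta_+wb'\rho\Big|\le B\int(\zeta_+w)'\rho+B\int\zeta_+w|\rho'|\le2B\int\zeta_+w|\rho'|\le CK^{-1/2}I .
\]
Together with \eqref{eq:left}, this yields
\[
\Big|\int wb'|u|^2\Big|\le CK^{-1/2}I+B\int_{|x|\le K+2}w|u|^2 .
\]
We now fix $K$ so that $CK^{-1/2}\le1/8$.

\smallskip\noindent{\bf Step 3: The turning region.} It remains to find $C$ such that
\[
\int_{|x|\le K+2}w|u|^2\le\frac1{8B}\int w|u|^2+C\int w|f|^2 .
\]
If there were none, we could find $V_n$, $w_n$ and $u_n$ with
\[
\int w_n|u_n|^2=1,\qquad\int w_n|f_n|^2\to0,\qquad\int_{|x|\le K+2}w_n|u_n|^2\ge\frac1{8B}.
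\]
We have $\ee^{-2\Lambda|x|}\le w_n\le\ee^{2\Lambda|x|}$, and $w_n\ge1$ on $[0,\infty)$. So $u_n$ is bounded in $H^2_{\rm loc}$. A subsequence converges locally uniformly to a function $u\ne0$ such that
\[
u''+pu=0,\qquad p=2(x-V),\qquad\int_0^\infty|u|^2\le1,
\]
for some $V\in\cV$. For large $x$, $p$ is positive and $p^{-1/4}(p^{-1/4})''=\cO(x^{-3/2})$ is integrable. Under this condition, the Liouville--Green theorem \cite[Ch.~6]{Ol} provides a basis of solutions $p^{-1/4}\exp(\pm i\int^x\sqrt p)(1+o(1))$. Since $p^{-1/2}\sim(2x)^{-1/2}$ is not integrable, no nontrivial combination of them is square integrable at $+\infty$. This contradiction completes the proof. \qed

\end{document}
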